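\documentclass[12pt,leqno]{article}
\usepackage[a4paper,total={15cm,23cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\w}{\mathfrak w}
\newcommand{\p}{\mathfrak p}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qab}{\Q^{\mathrm{ab}}}
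\newcommand{\Kab}{K^{\mathrm{ab}}}
\DeclareMathOperator{\Sl}{Sl}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Norm}{N}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Generalised Weber Functions:\\ Exact Exponents, Multipliers and Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\w_N(z)=\eta(z/N)/\eta(z)$. Enge and Morain gave sufficient conditions for a singular value $\w_N^e(\alpha)$ to lie in a ring class field. We give necessary and sufficient conditions for every level $N$, every exponent $e$ and every imaginary quadratic $\alpha$. We do the same when an arbitrary cyclotomic multiplier is allowed, and we write the multiplier down. This settles the cases of odd exponents and of twists by roots of unity, and it yields invariants of smaller height. We then decide when the invariants generate the ring class field, and we prove a converse to the known criterion for real class polynomials.
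\end{abstract}

\section{Introduction}

Fix an imaginary quadratic field $K$ of discriminant $\Delta$, and write $K_D$ for the ring class field of its order of discriminant $D$. This field is generated over $K$ by a singular value of $j$. In applications to the construction of elliptic curves one replaces $j$ by a modular function with smaller values. A singular value that lies in $K_D$ is called a \emph{class invariant}; whether it generates $K_D$ is a separate question.

The oldest examples are Weber's \cite{Weber}, see also \cite{Birch,Schertz02}. They come from the case $N=2$ of the \emph{generalised Weber functions}
\[
\w_N(z)=\frac{\eta(z/N)}{\eta(z)},\qquad N\geq2 .
\]
Gee \cite{Gee99,Gee01} treats small levels, with roots of unity as multipliers. For levels prime to~$6$, Hajir and Rodriguez Villegas \cite{HaVi} find a root of unity that turns a small power into a class invariant. Further work on $\eta$-quotients includes \cite{EnSc,Kont,Sot}.

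Our starting point is the article \cite{EnMo} of Enge and Morain, which deals with all levels. There $\alpha$ is the root of a primitive form whose first coefficient is prime to $N$ and whose last coefficient is divisible by $N$, the exponent $e$ is even unless $N$ is a square, and no multiplier is used. The main result is a list of congruences that imply $\w_N^e(\alpha)\in K_D$. The converse and the equality $K(\w_N^e(\alpha))=K_D$ are not proved. Roots of unity, and odd exponents at non-square levels, are left for future work in \cite[\S8]{EnMo}.

In this article we remove these restrictions and prove the converse. Every imaginary quadratic $\alpha$ has a natural discriminant $D$ at level $N$, defined in \S\ref{sct:wN}. Theorem~\ref{th:main} says exactly when $\w_N^e(\alpha)/\mu$ lies in $K_D$ for some cyclotomic number $\mu$, and it gives $\mu$ explicitly. No wider class of constants needs to be considered, since a constant that is not cyclotomic can serve for only finitely many $K$. Corollary~\ref{cor:plain} is the exact criterion for $\mu=1$; it shows that the conditions of \cite{EnMo} are essentially necessary.

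The answer for odd $e$ has three parts. Without a multiplier, $N$ must be a square. With a root of unity, $N$ must be a square or twice a square. With a general cyclotomic multiplier, the square-free part of $N$ may also contain primes $p\equiv1\pmod4$ that divide $D$. For instance, suitable multiples of $\w_5$ and $\w_8$ yield class invariants, at half the height of $\w_5^2$ and $\w_8^2$. The proof, in \S\ref{sct:Galois}, applies Shimura's reciprocity law one prime at a time, following Gee and Stevenhagen \cite{Gee99,GeSt}.

In \S\ref{sct:generation} we turn to the field generated by a class invariant $\w_N^e(\alpha)$. If $j(\alpha)=j(\alpha/N)$, it has degree at most~$8$ over $K$. Otherwise it is all of $K_D$, apart from explicit families over $\Q(i)$ and $\Q(\sqrt{-3})$ where it has index $2$ or~$3$ (Theorem~\ref{th:generation}, which also allows multipliers). Deducing generation from Kronecker's limit formula is a classical idea. Schertz applies it to $\eta$-quotients of ideals of one order \cite{Schertz78,Schertz10}, and we claim no novelty for that situation. Certain quotients that involve several orders are treated in \cite{EKS,KSY}, at special arguments and under conditions on the conductor. Here the two lattices and their orders are arbitrary, so imprimitive characters have to be controlled as well. The same character sums give, in \S\ref{sct:polynomials}, an exact criterion for real class polynomials when $\Delta<-4$.

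\section{Shimura reciprocity in idelic form}
\label{sct:Shimura}

Let $\zeta_m=e^{2\pi i/m}$, and let $\Qab$ be the field generated by all roots of unity. For $n\in\widehat\Z^\times$, let $\sigma_n$ be the automorphism of $\Qab$ that raises roots of unity to the $n$-th power. For odd $a$ we put $\chi_4(a)=(-1)^{(a-1)/2}$ and $\chi_8(a)=(-1)^{(a^2-1)/8}$. Thus $\sigma_n$ multiplies $i$ by $\chi_4(n)$ and $\sqrt2$ by $\chi_8(n)$.

Let $\F_m$ be the field of modular functions of level $m$ with $q$-expansions over $\Q(\zeta_m)$. The group $\Gl_2(\widehat\Q)$ acts from the right on $\F=\bigcup_m\F_m$, and we write $h\circ M$ for this action. Rational matrices of positive determinant act by substitution. The group $\Gl_2(\widehat\Z)$ acts on $\F_m$ through its reduction modulo $m$, and $\smat100n$ applies $\sigma_n$ to the coefficients.

For a finite idele $x\in\widehat K^\times$, let $\sigma(x)$ be the Artin symbol of $x^{-1}$. This identifies $G=\widehat K^\times/K^\times$ with $\Gal(\Kab/K)$. Let $\OO(f)$ be the order of conductor $f$, and $U_f=(\OO(f)\otimes\widehat\Z)^\times$. The ring class field of $\OO(f)$ is the fixed field of $U_f$. The lattices in $K$ with order $\OO(f)$ are the $x\OO(f)$, and the $j$-invariant of any of them generates this field over $K$. For $\Lambda=\Z\omega_1+\Z\omega_2$ with $\omega_1/\omega_2$ in the upper half plane $\HH$, put $\delta(\Lambda)=\omega_2^{-12}\eta(\omega_1/\omega_2)^{24}$.

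\begin{theorem}[{\cite[Th.~6.31]{Shimura}, \cite[Ch.~11 and 12]{Lang}}]
\label{th:shimura}
Let $x\in\widehat K^\times$.
\begin{enumerate}
\item For $\alpha\in K\cap\HH$, define $g_\alpha(x)\in\Gl_2(\widehat\Q)$ by $g_\alpha(x)\binom\alpha1=x\binom\alpha1$. If $h\in\F$ is finite at $\alpha$, then $h(\alpha)\in\Kab$ and $h(\alpha)^{\sigma(x)}=(h\circ g_\alpha(x))(\alpha)$. For $x\in U_1$, the restriction of $\sigma(x)$ to $\Qab$ is $\sigma_{\Norm(x)}$.
\item For lattices $\Lambda,\Lambda'\subset K$, the quotient $\delta(\Lambda')/\delta(\Lambda)$ lies in $\Kab$, and $\sigma(x)$ maps it to $\delta(x\Lambda')/\delta(x\Lambda)$.
\end{enumerate}
\end{theorem}

A $p$-adic number or matrix is regarded as an adelic one whose other components are~$1$.

\section{The functions \texorpdfstring{$\w_N$}{wN} and their arguments}
\label{sct:wN}

Write $N=2^\lambda N_1$ with $N_1$ odd. The transformation law of $\eta$ has the following consequence.

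\begin{theorem}[{\cite[Th.~3.2]{EnMo}}]
\label{th:transformation}
The function $\w_N$ lies in $\F_{24N}$ and has a rational $q$-expansion. Let $M=\smat a{Nb}cd\in\Sl_2(\Z)$ with $b\in\Z$ and $c>0$, and let $c_1$ be the odd part of $c$. Then
\[
\frac{\w_N\circ M}{\w_N}=\leg a{N_1}\zeta_{24}^{(N-1)(-ab-ac+cd(1-a^2))}\,
i^{\,c_1(N_1-1)(a-1)/2}\,(-1)^{\lambda(a^2-1)/8}.
\]
\end{theorem}

We need a local version for arbitrary determinants. Legendre symbols with exponent $0$ are read as~$1$.

\begin{proposition}
\label{prop:local}
Let $M=\smat a{Nb}cd\in\Gl_2(\Z_p)$ with $b\in\Z_p$ and determinant $n$, and put $\theta=-ab-acn+cd(1-a^2)$. Then $\w_N\circ M=\varepsilon(M)\w_N$, where
\[
\varepsilon(M)=
\begin{cases}
\leg ap^{\ord_pN}&\text{if }p\geq5,\\
\leg a3^{\ord_3N}\zeta_3^{(1-N)\theta}&\text{if }p=3,\\
\zeta_8^{3(N-1)\theta}\chi_4(a)^{(N_1-1)/2}\chi_8(a)^\lambda&\text{if $p=2$ and $N$ is even},\\
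i^{\,\rho(N-1)/2}&\text{if $p=2$ and $N$ is odd}.
\end{cases}
\]
Here $\rho$ is an integer that is odd if and only if $M$ has order $2$ modulo~$2$.
\end{proposition}

\begin{proof}
Write $M=\smat100nM'$. The first factor fixes $\w_N$. Lift $M'$ modulo $24N$ to a matrix in $\Sl_2(\Z)$ with positive lower left entry. The formul\ae{} follow from Theorem~\ref{th:transformation}, since $\zeta_{24}=\zeta_8^3\zeta_3^{-1}$ and $n^2\equiv1\pmod{24}$. In the last case $\rho\equiv\theta+a-1\pmod2$. This is $b+c$ for odd $a$ and $d+1$ for even $a$, so it is odd precisely on the three involutions of $\Gl_2(\Z/2\Z)$.
\end{proof}

From now on $\alpha$ is an arbitrary element of $K\cap\HH$. There are unique integers $A,B,C$ with
\begin{equation}
\label{eq:triple}
A\alpha^2+B\alpha+NC=0,\qquad A>0,\qquad\gcd(A,B,C)=1 .
\end{equation}
We call $(A,B,C)$ the \emph{triple} of $\alpha$ at level $N$, and we put
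\[
D=B^2-4NAC=F^2\Delta,\qquad\OO=\Z[A\alpha]=\OO(F).
\]
For even $D$ we write $D=4D_0$ and $B=2B_0$. The arguments of \cite{EnMo} are those with $\gcd(A,N)=1$; the coefficient called $C$ there is our $NC$.

Let $L=\Z\alpha+\Z$ and $L'=\Z\frac\alpha N+\Z$, so that $\w_N^{24}(\alpha)=\delta(L')/\delta(L)$. The numbers $\alpha$ and $\alpha/N$ are roots of the forms $[A,B,NC]$ and $[NA,B,C]$ of discriminant $D$. Dividing by the contents, we see that the orders of $L$ and $L'$ have conductors
\begin{equation}
\label{eq:conductors}
f=\frac F{\gcd(A,B,N)}\qquad\text{and}\qquad f'=\frac F{\gcd(N,B,C)} .
\end{equation}
The two denominators are coprime. Hence $\OO=\OO(f)\cap\OO(f')$, which is why $K_D$ is the natural field to consider.

\section{The Galois action, prime by prime}
\label{sct:Galois}

Fix an integer $e\geq1$, and let $\OO_p=\OO\otimes\Z_p$. For $x=u+vA\alpha\in\OO_p^\times$ we have
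\[
g_\alpha(x)=\mat a{-vNC}{vA}u,\qquad a=u-vB,\qquad n=\Norm(x)=au+v^2NAC .
\]
The letters $u,v,a,n$ keep this meaning throughout. By Theorem~\ref{th:shimura}, $\sigma(x)$ multiplies $\w_N(\alpha)$ by the root of unity $\kappa(x)=\varepsilon(g_\alpha(x))$. It is given by Proposition~\ref{prop:local} with
\begin{equation}
\label{eq:theta}
\theta=v\bigl(a(C-An)+Au(1-a^2)\bigr).
\end{equation}

\begin{definition}
A \emph{multiplier at $p$} is a number $\mu_p\in\Q(\zeta_{p^\infty})^\times$ such that $\kappa(x)^e=\mu_p^{\sigma_n}/\mu_p$ for all $x\in\OO_p^\times$. The exponent $e$ is \emph{obstructed at $p$} if $\kappa(x)^e\neq1$ for some $x\in\OO_p^\times$ of norm~$1$.
\end{definition}

The equation for $\mu_p$ says that $\sigma(x)$ fixes $\w_N^e(\alpha)/\mu_p$. So it is enough to check it on topological generators of $\OO_p^\times$.

\begin{lemma}
\label{lem:global}
If $e$ is obstructed at some prime, then $\w_N^e(\alpha)$ does not lie in the compositum $K_D\Qab$. If $\mu_p$ is a multiplier at $p$ for every $p$, equal to $1$ for almost all $p$, then $\w_N^e(\alpha)/\prod_p\mu_p\in K_D$. Finally, $\w_N^e(\alpha)\in K_D$ if and only if $1$ is a multiplier at every prime.
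\end{lemma}

\begin{proof}
The groups $\sigma(\OO_p^\times)$ generate $\Gal(\Kab/K_D)$ topologically. An element of $\OO_p^\times$ fixes all roots of unity of order prime to $p$, and it fixes $\Qab$ if it has norm~$1$.
\end{proof}

\subsection{The quadratic symbols at odd primes}

If $p\geq5$ and $e\ord_pN$ is even, then $1$ is a multiplier at $p$.

\begin{proposition}
\label{prop:p}
Let $p$ and $e\ord_pN$ be odd. If $p\equiv1\pmod4$ and $p\mid D$, then
\begin{equation}
\label{eq:mup}
\mu_p=\sum_{k=1}^{(p-1)/2}\leg kp\zeta_p^{k^2}
\end{equation}
is a multiplier at $p$. Otherwise $e$ is obstructed at $p$.
\end{proposition}

\begin{proof}
For $p\equiv3\pmod4$, the element $x=-1$ is an obstruction. So let $p\equiv1\pmod4$. Then $\kappa(x)^e=\leg ap$ is a character of $\OO_p^\times$, and $n\equiv au\pmod p$.

If $p\nmid D$, then $p\nmid B$, and we can choose $x$ with $u=1$ and $\leg ap=-1$. Conjugation exchanges $a$ and $u$, so $x/\bar x$ is an obstruction.

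If $p\mid D$, then $p\mid B$ and $n\equiv a^2\pmod p$. The terms of \eqref{eq:mup} depend only on $\pm k$, so $\sigma_n$ multiplies the sum by $\leg ap$. The sum is not zero, because the primitive $p$-th roots of unity are linearly independent over $\Q$.
\end{proof}

For the rest of this section we assume that the obstruction of Proposition~\ref{prop:p} is absent, that is,
\begin{equation}
\label{eq:P}
\text{every odd prime $p$ with $e\ord_pN$ odd satisfies $p\equiv1\!\!\pmod4$ and $p\mid D$.}
\end{equation}
Then $e\ord_3N$ is even and $4\mid e(N_1-1)$.

\subsection{The prime \texorpdfstring{$3$}{3}}

\begin{lemma}
\label{lem:three}
Let $N\not\equiv1\pmod3$ and $x\in\OO_3^\times$. The following hold modulo~$3$.
\begin{enumerate}
\item If $D\not\equiv0$, then $\theta\equiv DB(A+C)(n-1)$.
\item If $D\equiv0$, then $\theta\equiv0$ if and only if $v(A-C)\equiv0$. If moreover $N\equiv2$, then $A\not\equiv C$.
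\end{enumerate}
\end{lemma}

\begin{proof}
We compute in $\Z/3\Z$. If $v=0$, then $\theta=0$ and $n=1$. Otherwise we may replace $x$ by $-x$ and assume $v=1$, so that $u=a+B$.

Let $N=0$. Then $D=B^2$, $n=au\neq0$ and $\theta=aC-Au$. For $B=0$ this is $a(C-A)$. For $B\neq0$ we must have $a=B$ and $u=-B$, so $n-1=1$ and $\theta=B(A+C)$.

Let $N=2$. Then $D=B^2+AC$ and $n=a^2+aB-AC$. Moreover $\theta=AB$ if $a=0$, and $\theta=a(C-An)$ otherwise. For $D\neq0$, the possibilities with $n\neq0$ are the following, and each agrees with (a).
\[
\begin{array}{|c|c|c|c|c|c|}\hline
B&a&AC&D&n&\theta\\\hline
0&0&\pm1&\pm1&\mp1&0\\
0&\neq0&-1&-1&-1&0\\
\neq0&0\text{ or }-B&1&-1&-1&-B(A+C)\\
\neq0&B&1&-1&1&0\\
\neq0&B&0&1&-1&B(A+C)\\\hline
\end{array}
\]
Now let $D=0$. Then $n$ is a square, so $n=1$. Also $A\neq C$, since $A^2+B^2=0$ would force $A=B=C=0$. If $a\neq0$, then $\theta=a(C-A)\neq0$. If $a=0$, then $B^2=-AC=n=1$ and $\theta=AB\neq0$.
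\end{proof}

\begin{proposition}
\label{prop:3}
If $3\mid D$ and $3\nmid e(N-1)(A-C)$, then $e$ is obstructed at $3$. Otherwise $\mu_3=\zeta_3^{e(1-N)DB(A+C)}$ is a multiplier at $3$.
\end{proposition}

\begin{proof}
We have $\kappa(x)^e=\zeta_3^{e(1-N)\theta}$. If $3\mid D$, the element $\sqrt{1+D}+\sqrt D$ of $\OO_3$ has norm $1$ and $v=2$. Both assertions now follow from Lemma~\ref{lem:three}.
\end{proof}

\subsection{The prime \texorpdfstring{$2$}{2}}

If $x\in\OO_2^\times$ has norm $n\equiv1\pmod8$, then $\sqrt n\in\Z_2^\times$, and $x^\circ=x/\sqrt n$ has norm~$1$. Note that $\chi_8(\sqrt n)=(-1)^{(n-1)/8}$.

For even $D$ we may write $x=u_0+v\sqrt{D_0}$, so that $n=u_0^2-v^2D_0$. When $D_0\equiv0$, $3$ or $7\pmod8$, we get $n\equiv1\pmod8$ by taking $v=1$ and $u_0=1$, $2$ or $0$, respectively. Hence
\begin{equation}
\label{eq:vodd}
\text{for $D_0\equiv0,3,7\!\!\pmod8$, some $x\in\OO_2^\times$ has norm $1$ and $v$ odd.}
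\end{equation}

\subsubsection{The case \texorpdfstring{$N$}{N} odd}

\begin{proposition}
\label{prop:2odd}
Let $N$ be odd. If the condition in the following table holds, then $\mu_2$ is a multiplier at $2$. Otherwise $e$ is obstructed at $2$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{|l|l|l|}\hline
\text{discriminant}&\text{condition}&\mu_2\\\hline
D\text{ odd}&\text{none}&1\\
D_0\equiv1,2\bmod4&\text{none}&i^{\,e(N-1)/4}\\
D_0\equiv4\bmod8&\text{none}&\sqrt2^{\,e(N-1)/4}\\
D_0\equiv0,3,7\bmod8&8\mid e(N-1)&1\\\hline
\end{array}
\]
\end{proposition}

\begin{proof}
Here $\kappa(x)^e=(-1)^{\rho e(N-1)/4}$. For odd $D$, the group $(\OO/2\OO)^\times$ has odd order, so $\rho$ is even. For even $D$, it has order $2$, and $A$ and $C$ are not both even. Hence $\rho\equiv v\pmod2$. From $n=u_0^2-v^2D_0$ we get $(-1)^v=\chi_4(n)$ in the second line and $(-1)^v=\chi_8(n)$ in the third. The last line follows from \eqref{eq:vodd}.
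\end{proof}

\subsubsection{The case \texorpdfstring{$N$}{N} even}

Now $a$ and $u$ are odd. With $y=3e(N-1)$, an odd multiple of $e$, we have
\begin{equation}
\label{eq:kappa2}
\kappa(x)^e=\zeta_8^{y\theta}\chi_8(a)^{e\lambda},\qquad\theta\equiv va(C-An)\pmod8 .
\end{equation}
For $D_0\equiv1\pmod4$, the number $Q=NAC/4$ is an integer, and we put
\[
\nu=\zeta_{16}^{3(N-1)(A+C)B_0(1-2Q)}\;i^{\,Q\lambda}\,\sqrt2^{\,(A+C)Q+C+\lambda};
\]
the exponent of $\sqrt2$ may be reduced modulo $2$. For even $D_0$, the number $B_0$ is even, and we put
\[
\xi=\zeta_8^{y(1-B_0)(C-A+AD_0)}\chi_8(1-B_0)^{e\lambda}.
\]

\begin{proposition}
\label{prop:2even}
Let $N$ be even. If some line of the following table applies, then its $\mu_2$ is a multiplier at $2$. Otherwise $e$ is obstructed at $2$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|l|l|l|}\hline
\text{discriminant}&\text{condition}&\mu_2\\\hline
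D\text{ odd}&2\mid e\lambda&\zeta_8^{yB(A+C)}\\\hline
D_0\equiv1\bmod4&2\mid e(A+C+\lambda)&\nu^e\\
D_0\equiv3\bmod4&2\mid e\text{ and }8\mid e(A-C)&1\\\hline
D_0\equiv2\bmod4&2\mid e&i^{\,e(A-C+2)/4}\\
D_0\equiv2\bmod8&2\nmid e&\zeta_{16}+\xi^{-1}\zeta_{16}^{1-D_0}\\
D_0\equiv4\bmod8&4\mid e(A-C+2\lambda)&\zeta_{16}^k\text{ with }\zeta_{16}^{-kD_0}=\xi\\
D_0\equiv0\bmod8&8\mid e\bigl(A-C+\lambda\frac{NAC-B}2\bigr)&\zeta_{16}^{e\lambda}\\\hline
\end{array}
\]
\end{proposition}

\begin{proof}
Congruences are modulo $8$ unless stated otherwise, and $t=v/u$.

\emph{Let $D$ be odd.} Then $B$ is odd and $t$ is even, so $n\equiv au\equiv1-tB$. Since $t^2\equiv2t$, we have $tn\equiv-t$, and
\[
\theta\equiv tn(C-An)\equiv-t(A+C)\equiv B(A+C)(n-1).
\]
This proves the claim for even $e\lambda$. The norm of $1+8A\alpha$ is $9$ modulo $16$, so $(1+8A\alpha)^\circ$ has $\chi_8(a)=-1$. It is an obstruction for odd $e\lambda$.

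\emph{Let $D_0$ be odd.} Then $B_0$ is odd, and the norm of $1+4A\alpha$ is $9$ modulo $16$. At $(1+4A\alpha)^\circ$, formula \eqref{eq:kappa2} takes the value $(-1)^{e(A+C+\lambda)}$. So $e$ is obstructed unless $e(A+C+\lambda)$ is even, which we now assume.

If $D_0\equiv3\pmod4$, then $NAC\equiv2\pmod4$. Hence $\lambda=1$, both $A$ and $C$ are odd, and our assumption says that $e$ is even. All norms are $1$ modulo $4$, so $\kappa(x)^e=\zeta_8^{yva(C-A)}$. We conclude by \eqref{eq:vodd}.

Let $D_0\equiv1\pmod4$. A scalar $u\in\Z_2^\times$ multiplies $\nu^e$ by $\chi_8(u)^{e(A+C)}=\kappa(u)^e$. It remains to treat $x=1+tA\alpha$, for which $a=1-2tB_0$ and $n=a+4Qt^2$. Put $z_1=(n-1)/2$ and $z_2=(n^2-1)/2$. Then $\sigma_n$ multiplies $\zeta_{16}$ by $\zeta_8^{z_1}$ and $\sqrt2$ by $\zeta_8^{z_2}$. Using $4\mid z_2$, we find
\[
z_1=-tB_0+2Qt^2,\qquad z_2\equiv-B_0z_2\equiv2t-2t^2B_0+4Qt .
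\]
Substituting these values verifies the congruences
\begin{align*}
\theta&\equiv tC-2t^2B_0C-tA+4QtA\equiv-t(1+4Q)(A+C)+Cz_2,\\
-t(1+4Q)&\equiv B_0(1-2Q)z_1+Qz_2,\\
(a^2-1)/2&\equiv z_2+4Qz_1 .
\end{align*}
Since $\chi_8(a)=\zeta_8^{(a^2-1)/2}$, they turn \eqref{eq:kappa2} into $\kappa(x)^e=(\nu^e)^{\sigma_n}/\nu^e$.

\emph{Let $D_0$ be even.} Put $x_1=1+\sqrt{D_0}$. By induction, the coefficient $v$ of $x_1^{2^k}$ has valuation $k$. The units with $2^k\mid v$ form a subgroup of index $2^k$, so $x_1$ and $\Z_2^\times$ generate $\OO_2^\times$ topologically. For $x_1$ we have $v=1$, $a=1-B_0$, $n=1-D_0$, and therefore $\kappa(x_1)^e=\xi$. Thus $\mu_2$ is a multiplier as soon as
\begin{equation}
\label{eq:sufficient}
\mu_2\in\zeta_{16}^{e\lambda}\,\Q(\zeta_8)^\times\qquad\text{and}\qquad\mu_2^{\sigma_n}=\xi\mu_2 .
\end{equation}
On the other hand, the element $x_1^2/n$ of norm $1$ is an obstruction unless
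\begin{equation}
\label{eq:necessary}
\xi^{1+n}=\chi_8(n)^{e\lambda}.
\end{equation}

If $D_0\equiv2\pmod4$, then $\lambda=1$ and $A,C$ are odd, so $\xi^4=1$. Hence \eqref{eq:necessary} means that $e$ is even or $D_0\equiv2$. For even $e$ we have $\xi=(-1)^{e(A-C+2)/4}$ and $i^{\sigma_n}=-i$, which gives \eqref{eq:sufficient}. For odd $e$ and $D_0\equiv2$ we have $\xi^n=\xi^{-1}$ and $n^2\equiv1\pmod{16}$. So $\sigma_n$ multiplies $\zeta_{16}+\xi^{-1}\zeta_{16}^n$ by $\xi$. This number lies in $\zeta_{16}\Q(\zeta_8)$, and it is not zero because $\zeta_{16}^{D_0}$ has order~$8$.

If $D_0\equiv4$, then \eqref{eq:necessary} reads $\xi^2=(-1)^{e\lambda}$. As $\xi^2=i^{\pm e(A-C)}$, this is the condition in the table. When it holds, $\xi^4=1$, so $k$ exists, and $(-1)^k=\xi^2$. Thus \eqref{eq:sufficient} is satisfied.

If $D_0\equiv0$, then $x_1^\circ$ is an obstruction unless $\xi=(-1)^{e\lambda D_0/8}$. In the latter case $\zeta_{16}^{e\lambda}$ satisfies \eqref{eq:sufficient}. Now
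\[
\frac{NAC-B}2=\frac{(1-B_0)^2-1}2-\frac{D_0}2
\]
is divisible by $4$, and $\xi\,(-1)^{e\lambda D_0/8}=\zeta_8^{y(1-B_0)(C-A)+e\lambda(NAC-B)/2}$. Odd factors do not change a multiple of $4$ modulo $8$, so this equals $1$ precisely under the condition in the table.
\end{proof}

\section{The lowest powers of \texorpdfstring{$\w_N$}{wN}}
\label{sct:powers}

\subsection{Class invariants with multipliers}

\begin{theorem}
\label{th:main}
Let $N\geq2$ and $e\geq1$. Let $\alpha\in\HH$ be any imaginary quadratic number, with triple $(A,B,C)$ as in \eqref{eq:triple} and $D=B^2-4NAC$. There is a non-zero $\mu\in\Qab$ with $\w_N^e(\alpha)/\mu\in K_D$ if and only if the following three conditions hold.
\begin{enumerate}
\item Every odd prime $p$ with $e\ord_pN$ odd is congruent to $1$ modulo $4$ and divides $D$.
\item If $3\mid D$, then $3\mid e(N-1)(A-C)$.
\item Some line of the table in Proposition~\ref{prop:2odd} (for odd $N$) or in Proposition~\ref{prop:2even} (for even $N$) applies.
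\end{enumerate}
In this case one may take
\begin{equation}
\label{eq:mu}
\mu=\mu_2\;\zeta_3^{e(1-N)DB(A+C)}\prod_p\mu_p ,
\end{equation}
where $\mu_2$ comes from the table, $p$ runs over the primes in (a), and $\mu_p$ is given by \eqref{eq:mup}. If one of the conditions fails, then $\w_N^e(\alpha)$ does not even lie in $K_D\Qab$.
\end{theorem}

\begin{proof}
If (a) fails, then $e$ is obstructed by Proposition~\ref{prop:p}. If (a) holds, then so does \eqref{eq:P}, and Propositions~\ref{prop:3}, \ref{prop:2odd} and~\ref{prop:2even} give an obstruction when (b) or (c) fails. When all three conditions hold, the same propositions give a multiplier at every prime. Now apply Lemma~\ref{lem:global}.
\end{proof}

Other constants cannot lower the exponent for infinitely many fields. Indeed, if $\w_N^e(\alpha)/\mu\in K_D$, then the Galois closure $E$ of $\Q(\mu)$ lies in $\Kab$. If $K\not\subset E$, then $\Gal(E/\Q)\simeq\Gal(EK/K)$ is abelian. So a constant $\mu\notin\Qab$ can be used only for the finitely many $K$ contained in $E$.

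\subsection{Class invariants without multipliers}

\begin{corollary}
\label{cor:plain}
With the notation of Theorem~\ref{th:main}, we have $\w_N^e(\alpha)\in K_D$ if and only if the following three conditions hold.
\begin{enumerate}
\item $e$ is even or $N$ is a square.
\item $3\mid e(N-1)B(A+C)$ if $3\nmid D$, and $3\mid e(N-1)(A-C)$ if $3\mid D$.
\item The condition in this table is satisfied:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|l|l|}\hline
&D\text{ odd}&D\text{ even}\\\hline
N\text{ odd}&\text{none}&8\mid e(N-1)\\
N\text{ even}&4\mid e(A+C)&4\mid e(A-C)\text{ and }8\mid e(A-C+B+N)\\\hline
\end{array}
\]
\end{enumerate}
If (a) fails, then $\w_N^e(\alpha)$ lies in no ring class field of $K$. If $e$ is odd and $N_1$ is not a square, the same is true of $\zeta\w_N^e(\alpha)$ for every root of unity $\zeta$.
\end{corollary}

\begin{proof}
A scalar $u\in\Z_p^\times$ fixes every ring class field. For odd $p$, it multiplies $\w_N(\alpha)$ by $\leg up^{\ord_pN}$, and it multiplies $\zeta$ by a root of unity of odd order. For $p=2$ and $N_1$ a square, it multiplies $\w_N(\alpha)$ by $\chi_8(u)^\lambda$. This proves the last two assertions.

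Assume (a). By Lemma~\ref{lem:global}, we must decide when $1$ is a multiplier at $2$ and at $3$. If $p\nmid D$, the norm maps $\OO_p^\times$ onto $\Z_p^\times$, so this happens if and only if the multiplier found above is rational. Together with Propositions~\ref{prop:3} and~\ref{prop:2even}, this gives (b) and the first column of (c). For odd $N$ and even $D$, we saw that $\kappa(x)^e=(-1)^{ve(N-1)/4}$.

Let $N$ and $D$ be even. By \eqref{eq:kappa2}, we need $8\mid ev(C-An)$ for all $x$. For even $v$ we have $n\equiv1\pmod4$, and the requirement is $4\mid e(A-C)$. For odd $v$ it becomes
\[
8\mid e(C-A+tAB-NA^2C)\qquad\text{for all odd }t.
\]
If $A-C$ is odd, both this and $8\mid e(A-C+B+N)$ mean $8\mid e$. Otherwise $A$ and $C$ are odd. Since $4$ divides $e(A-C)$ and $eN$, either condition forces $4\mid eB$, and then the two are equivalent.
\end{proof}

For $\gcd(A,6N)=1$, these are the conditions of \cite[\S5]{EnMo}, whose parameter $r$ is our $AC$. They are therefore necessary as well as sufficient.

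\subsection{Examples and heights}
\label{ssct:examples}

Let $N=2$ and $\alpha=\sqrt{-m}$ with $m\equiv6\pmod8$ and $3\nmid m$. Theorem~\ref{th:main} allows $e=1$, with $\mu=\sqrt{2+\sqrt2}$. For $N=5$, it allows $e=1$ whenever $5\mid D$ and $\gcd(D,6)=1$, with $\mu=\zeta_5-\zeta_5^{-1}$ if $3\mid B$. The following values were identified numerically and are not used in any proof; we write $\phi=(1+\sqrt5)/2$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|r|r|c|c|l|}\hline
N&-D&(A,B,C)&\mu&\w_N(\alpha)/\mu\\\hline
2&56&(1,0,7)&\sqrt{2+\sqrt2}&\text{root of }X^4+2X^3+X^2-2X-1\\
5&35&(1,15,13)&\zeta_5-\zeta_5^{-1}&1\\
5&55&(1,15,14)&\zeta_5-\zeta_5^{-1}&\text{root of }X^4+X^3-2X-1\\
8&28&(1,6,2)&\zeta_{16}^5\sqrt2&(1-\sqrt{-7})/2\\
8&80&(1,12,7)&\zeta_{16}&\phi+i(1+\sqrt\phi)\\\hline
\end{array}
\]
For fixed $N$ and $e$, finitely many multipliers suffice, so they do not affect the asymptotic height. According to \cite[Table~1]{EnMo}, the functions $\w_5^2$ and $\w_8^2$ gain a factor of $18$ over $j$. The invariants obtained from $\w_5$ and $\w_8$ thus gain a factor of $36$. By contrast, the entries $\w_3^3$, $\w_6^3$ and $\w_{12}^3$ of that table violate condition (a) of Theorem~\ref{th:main}, so no cyclotomic multiplier turns them into class invariants.

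\section{Generation of the ring class field}
\label{sct:generation}

If $j(\alpha)=j(\alpha/N)$, then $L=\pi L'$ for some $\pi\in K$, and $\w_N^{24}(\alpha)=\pi^{12}$. So $\w_N(\alpha)$ is $\sqrt\pi$ times a $24$-th root of unity, and it has degree at most $8$ over $K$. In the setting of \cite{EnMo}, this happens exactly when the form $[N,B,AC]$ is principal. For the rest of this section we assume $j(\alpha)\neq j(\alpha/N)$.

\subsection{Character sums}

Let $X_m$ be the group of characters of $G$ that are trivial on $U_m$. It is the dual of the class group of $\OO(m)$, and $X_m\cap X_{m'}=X_{\gcd(m,m')}$. For a lattice $\Lambda\subset K$ of covolume $\vol(\Lambda)$ and a character $\chi\neq1$ in some $X_m$, put
\[
\varphi(\Lambda)=\log\bigl(\vol(\Lambda)^6|\delta(\Lambda)|\bigr),\qquad
S(\Lambda,\chi)=\int_G\overline\chi(x)\varphi(x\Lambda)\,dx .
\]
The function $\varphi$ is invariant under homotheties, and the integral, for the Haar measure of mass $1$, is a finite average. We have $S(x\Lambda,\chi)=\chi(x)S(\Lambda,\chi)$. In particular, $S_m=S(\OO(m),\chi)$ vanishes for $\chi\notin X_m$.

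\begin{lemma}
\label{lem:sums}
If $1\neq\chi\in X_m$, then $S_m\neq0$. If moreover $m$ is odd and $2=\p\overline\p$ splits in $\OO(m)$, then $S_{2m}=(3-2\operatorname{Re}\chi(\p))S_m$.
\end{lemma}

\begin{proof}
Let $m_0$ be minimal with $\chi\in X_{m_0}$. The case $m=m_0$ is classical \cite{Meyer}, and we recall the argument. Kronecker's first limit formula \cite[Ch.~20]{Lang} reads
\[
\sum_{0\neq\omega\in\Lambda}\frac{\vol(\Lambda)^s}{|\omega|^{2s}}
=\frac\pi{s-1}+\text{const}-\frac\pi6\varphi(\Lambda)+O(s-1).
\]
So $S_m$ is a non-zero multiple of the value at $s=1$ of $\sum\chi(\mathfrak a)\Norm(\mathfrak a)^{-s}$, where $\mathfrak a$ runs over the invertible integral ideals of $\OO(m)$. These ideals are locally principal, so the series has an Euler product. For $p\mid m$, the non-units of $\OO(m)_p$ form the set $p\,\OO(m/p)_p$. It is stable under $\OO(m/p)_p^\times$, on which $\chi$ is non-trivial, so the Euler factor at $p$ is $1$. The series is thus the Hecke $L$-series of $\chi$ modulo $m$, which does not vanish at $s=1$.

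Now let $m$ be any multiple of $m_0$, and let $p$ be a prime. The product of $\delta(\Lambda')/\delta(\Lambda)$ over the $p+1$ sublattices $\Lambda'$ of index $p$ in $\Lambda$ is a modular function of level $1$ without zeros or poles in $\HH$, hence a constant. Therefore $\sum_{\Lambda'}S(\Lambda',\chi)=(p+1)S(\Lambda,\chi)$.

For $\Lambda=\OO(m)$, the $\Lambda'$ correspond to the lines in $\OO(m)/p\OO(m)$. A line spanned by a unit gives $\Lambda'=x\OO(mp)$ with $x\in U_m$, and it contributes $S_{mp}$. If $p\nmid m$, the other lines give the $k\leq2$ ideals $\p$ of norm $p$. If $p\mid m$, the only other line gives $p\OO(m/p)$. Hence
\begin{align*}
(p+1-k)S_{mp}&=\Bigl(p+1-\sum_\p\chi(\p)\Bigr)S_m&&\text{if }p\nmid m,\\
p(S_{mp}-S_m)&=S_m-S_{m/p}&&\text{if }p\mid m .
\end{align*}
The first relation contains the formula for $S_{2m}$.

Suppose that $S_m\neq0$ and $\ord_pm=\ord_pm_0$. If $p\nmid m$, then $\sum\chi(\p)$ is real and at most $k$. If $p\mid m$, then $S_{m/p}=0$. In both cases $S_{mp}/S_m$ is real and at least $1$. By the second relation, the whole sequence $S_{mp^j}/S_m$ is real and non-decreasing. Starting from $m_0$ and treating one prime after the other, we reach every multiple of $m_0$.
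\end{proof}

Suppose that $X_f=X_{f'}\neq1$ and $f<f'$. Then both groups equal $X_{\gcd(f,f')}$, and the order of that conductor has only the units $\pm1$. The class number formula for orders \cite[Th.~7.24]{Cox} leaves a single possibility:
\begin{equation}
\label{eq:coincidence}
f'=2f,\qquad f\text{ is odd},\qquad2=\p\overline\p\text{ splits in }\OO(f).
\end{equation}
Here $\p$ is not principal. Otherwise $\OO(f)$ would contain an element of norm $2$, so its odd discriminant would be $-7$, and $X_f$ would be trivial.

We write $L=l\OO(f)$ and $L'=l'\OO(f')$ with ideles $l$ and $l'$.

\begin{lemma}
\label{lem:support}
Let $X$ be one of $X_f$ and $X_{f'}$. Assume that it is non-trivial and not properly contained in the other. Then there is a proper subgroup $Y$ of $X$ such that $S(L,\chi)\neq S(L',\chi)$ for all $\chi\in X\setminus Y$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:sums}. If $X_f\neq X_{f'}$, take $Y=X_f\cap X_{f'}$; outside $Y$, exactly one of the two sums vanishes. If $f=f'$, take $Y=\{\chi:\chi(l)=\chi(l')\}$, which is proper because $L$ and $L'$ are not homothetic. Otherwise we may assume \eqref{eq:coincidence} by symmetry. Then we take $Y=\{\chi:\chi(\p)=1\}$, outside which $|S(L',\chi)|>|S(L,\chi)|$.
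\end{proof}

\subsection{The field of a class invariant}

Call $\alpha$ \emph{special} if $\Delta\in\{-3,-4\}$ and the conductors $f$ and $f'$ are coprime and both larger than $1$. In this case let $f^*$ be one of $f$ and $f'$ that is prime to $\Delta$, and put $N^*=\prod_{p\mid f^*}p^{\ord_pN}$. Composita of ring class fields are known to behave differently for such conductors, see for instance \cite{ClSa}.

\begin{theorem}
\label{th:generation}
Let $j(\alpha)\neq j(\alpha/N)$, and let $W=\w_N^e(\alpha)/\mu$ lie in $K_D$, where $e\geq1$ and $\mu\in\Qab$. Assume that $|\mu|^2\in\Q$, or that both $\OO(f)$ and $\OO(f')$ have more than two classes per genus. Then $K(W)=K_D$, except when $\alpha$ is special and
\[
\Delta=-3,\ \ 3\mid e(f^*-1)\qquad\text{or}\qquad\Delta=-4,\ \ 8\mid e(N^*-1).
\]
In these two cases $K(W)=K(j(\alpha),j(\alpha/N))$, which has index $3$ and $2$ in $K_D$, respectively.
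\end{theorem}

\begin{proof}
Let $E=K(j(\alpha),j(\alpha/N))\subseteq K_D$. We first show that $E\subseteq K(W)$. By Theorem~\ref{th:shimura}(b),
\begin{equation}
\label{eq:log}
\log|W^{\sigma(x)}|=\frac e{24}\bigl(\varphi(xL')-\varphi(xL)+6\log N\bigr)-\log|\mu^{\sigma(x)}| .
\end{equation}
If $|\mu|^2\in\Q$, the last term is constant. In general $\mu^{24}$ lies in $K_D\cap\Qab$. On this field $\sigma(x)$ and $\sigma(\bar x)$ are both equal and inverse to each other. So the last term is a linear combination of characters of order at most~$2$.

Suppose that $\sigma(t)$ fixes $W$. Then \eqref{eq:log} is invariant under $x\mapsto tx$, so every character that occurs in it is trivial on $t$. Let $X$ and $Y$ be as in Lemma~\ref{lem:support}, and let $Z=\{\chi\in X:\chi(t)=1\}$. Under the first assumption we obtain $X=Y\cup Z$. Under the second we obtain $X=Y\cup Z\cup X[2]$, where the index of $X[2]$ is the number of classes per genus and so exceeds $2$. A group is never the union of two proper subgroups, and if it is the union of three, they all have index~$2$ \cite{Scorza}. Hence $Z=X$. So all characters in $X_f$ and $X_{f'}$ are trivial on $t$, and $\sigma(t)$ fixes $E$.

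Next we compare $E$ with $K_D$. The elements of $\Gal(\Kab/E)$ are the $\sigma(x)$ with $x\in U_f\cap\omega U_{f'}$ for some $\omega\in K^\times$, and such an $\omega$ is a unit of $\OO(\gcd(f,f'))$. If $\omega$ lies in $\OO(f)$ or in $\OO(f')$, then $\omega^{-1}x$ or $x$ lies in $U_f\cap U_{f'}=U_F$, and $\sigma(x)$ fixes $K_D$. Thus $E=K_D$ unless $\alpha$ is special. For special $\alpha$, the map $x\mapsto\omega$ identifies $\Gal(K_D/E)$ with $\OO(1)^\times/\{\pm1\}$, of order $3$ or $2$. A generator is $\sigma(x)$, where $x$ has the component $\omega=\zeta_3$ or $\omega=i$ at the primes dividing $f'$, and the component $1$ elsewhere.

It remains to decide whether this $\sigma(x)$ fixes $W$. Replacing $\alpha$ by $-N/\alpha$ exchanges $f$ and $f'$, and it replaces $\w_N(\alpha)$ by $\sqrt N/\w_N(\alpha)$. So we may assume $f^*=f'$. As $F=ff'$, we have $f'=\gcd(A,B,N)$ and $f=\gcd(N,B,C)$ by \eqref{eq:conductors}. Put $N'=N/f'$ and write
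\[
\w_N(\alpha)=\w_{N'}(\alpha)\cdot\w_{f'}(\alpha/N').
\]
The triple of $\alpha$ at level $N'$ is $(A/f',B/f',C)$, with order $\OO(f)$. The triple of $\alpha/N'$ at level $f'$ is $(AN'/f,B/f,C/f)$, with order $\OO(f')$. So Proposition~\ref{prop:local} applies to the first factor with $x\in U_f$, and to the second with $\omega^{-1}x\in U_{f'}$. All components of these ideles have norm $1$ and fix $\Qab$. Hence $W^{\sigma(x)}/W$ is the $e$-th power of the product of the local factors. Its order divides $[K_D:E]$, so only the $3$-primary or the $2$-primary part of that product matters.

Let $\Delta=-3$. Since $3\nmid f'$, the $3$-primary part comes from the second factor at $p=3$, and it equals $\zeta_3^{(1-f')\theta}$. The coefficient $v$ of $\omega^{-1}$ is prime to $3$. So $\theta\not\equiv0\pmod3$ if $f'\equiv2\pmod3$, by Lemma~\ref{lem:three}(b). Thus $W$ is fixed if and only if $3\mid e(f'-1)$.

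Let $\Delta=-4$. The second factor contributes $i^{\rho(f'-1)/2}$ at $p=2$, where $\rho$ is odd because the coefficient $v$ of $\omega^{-1}$ is odd. The first factor contributes $\leg ap^{\ord_pN'}$ for each prime $p$ dividing both $f'$ and $N'$. The matrix $g_\alpha(i)$ is triangular modulo such a prime, so $a^2\equiv-1\pmod p$. Hence $p\equiv1\pmod4$ and $\leg ap=(-1)^{(p-1)/4}$. Since $N^*=f'\prod_pp^{\ord_pN'}$ over these primes, the product of the contributions is $i^{\rho(N^*-1)/2}$. Thus $W$ is fixed if and only if $8\mid e(N^*-1)$.
\end{proof}

The first assumption of the theorem covers $\mu=1$, all roots of unity, and their products with $\sqrt2$. The second excludes only finitely many orders, by Siegel's lower bound for class numbers. The example $D=-35$ in \S\ref{ssct:examples} illustrates why some assumption is made.

If $\gcd(A,N)=1$, then $f'\mid f$ and $\alpha$ is not special. So \emph{every class invariant of \cite{EnMo} generates $K_D$, provided that $[N,B,AC]$ is not principal.}

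\section{Class polynomials}
\label{sct:polynomials}

\subsection{Conjugates}

Schertz's description of the conjugates \cite{Schertz02} extends to our multipliers.

\begin{proposition}
Let $W=\w_N^e(\alpha)/\mu$ be as in Theorem~\ref{th:main}, with $\mu$ given by \eqref{eq:mu} and $\gcd(A,6N)=1$. Let $\alpha_k=(-B_k+\sqrt D)/(2A_k)$ be the roots of forms that represent the classes of discriminant $D$, with $\gcd(A_k,6N)=1$ and $B_k\equiv B\pmod{96N}$. Then the images of $W$ under $\Gal(K_D/K)$ are the numbers $\w_N^e(\alpha_k)/\mu^{\sigma_{n_k}}$, where $n_k\equiv A/A_k\pmod{48N}$.
\end{proposition}

\begin{proof}
Choose an idele $t$, equal to $1$ at the primes dividing $6N$, that maps the ideal $\Z A\alpha+\Z A$ to $\Z A_k\alpha_k+\Z A_k$. Then $g_\alpha(t)=M\gamma$, where the rational matrix $\gamma$ sends the first basis to the second, and $M\in\Gl_2(\widehat\Z)$ is congruent to $\smat100{n_k}$ modulo $48N$. Apply Theorem~\ref{th:shimura} to $\w_N^e/\mu\in\F_{48N}$.
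\end{proof}

\subsection{Reality}

Sufficient conditions for a real class polynomial are given in \cite[\S4.2 and \S6.3]{EnMo}. The exact condition is as follows.

\begin{theorem}
\label{th:reality}
Let $\Delta<-4$, $j(\alpha)\neq j(\alpha/N)$ and $W=\w_N^e(\alpha)\in K_D$. The minimal polynomial of $W$ over $K$ has rational coefficients if and only if
\[
N\mid B\qquad\text{and}\qquad8\gcd(3,N)\ \Big|\ e(N-1)\frac BN .
\]
\end{theorem}

\begin{proof}
The polynomial is rational if and only if $\overline W=W^{\sigma(t)}$ for some idele $t$. Suppose that this is the case. Then $\delta(\overline{L'})/\delta(\overline L)$ and $\delta(tL')/\delta(tL)$ differ by a root of unity. Write $\overline L=rtL$ and $\overline{L'}=r'tL'$ with ideles $r$ and $r'$. Comparing Fourier coefficients as in \eqref{eq:log} gives
\begin{equation}
\label{eq:rigid}
(\chi(r)-1)S(L,\chi)=(\chi(r')-1)S(L',\chi)\qquad\text{for all }\chi\in X_F\setminus\{1\}.
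\end{equation}

We claim that both sides vanish identically. If $X_f\not\subseteq X_{f'}$, then $\chi(r)=1$ outside a proper subgroup of $X_f$, hence on all of $X_f$, and the claim follows. By symmetry, it remains to treat $X_f=X_{f'}=X\neq1$ with $f\leq f'$. If the claim fails, the classes of $r$ and $r'$ are both non-trivial. For $f=f'$, equation \eqref{eq:rigid} and Lemma~\ref{lem:sums} give $[rl]+[l']=[r'l']+[l]$ in the group ring of the class group. This is impossible, since $[l]$ differs from $[rl]$ and from $[l']$. In the case \eqref{eq:coincidence}, they give
\[
|\chi(r)-1|=(3-2\operatorname{Re}\chi(\p))\,|\chi(r')-1| .
\]
But $|\chi(r)-1|^2$ and $|\chi(r')-1|^2$ both have sum $2|X|$ over $X$. So every $\chi$ is trivial on $\p$ or on $r'$, and $X$ is the union of two proper subgroups. This contradiction proves the claim.

By Lemma~\ref{lem:sums}, it follows that $tL=\pi\overline L$ and $tL'=\pi'\overline{L'}$ with $\pi,\pi'\in K^\times$. The quotient $\pi/\pi'$ is a root of unity, hence $\pm1$. After dividing $t$ by $\pi$, we have
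\begin{equation}
\label{eq:t}
tL=\overline L,\qquad tL'=\overline{L'} .
\end{equation}
So $L'/L$ and $\overline{L'}/\overline L$ are isomorphic $\OO$-modules. Both are cyclic of order $N$, and $A\alpha$ acts on them by $-B$ and by $0$. Hence $N\mid B$.

Assume from now on that $N\mid B$. A solution of \eqref{eq:t} is unique up to $U_F$, which fixes $W$. So it suffices to construct one solution and to test whether $W^{\sigma(t)}=\overline W$. We define $t$ and $M$ with $t\binom\alpha1=M\binom{-\bar\alpha}1$ by the following table, in which $k=(A-NC)/B$. In the last column $p\nmid B$, so $p\nmid N$ and $p\mid k$.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{|c|c|c|c|}\hline
&p\nmid A&p\mid A,\ p\nmid C&p\mid A,\ p\mid C\\\hline
t_p&1&-\bar\alpha/\alpha&k-\bar\alpha\\
M_p&\smat1{-B/A}01&\smat10{-B/(NC)}1&\smat k{-1}1k\\\hline
\end{array}
\]
Each $M_p$ has the shape required in Proposition~\ref{prop:local}, so \eqref{eq:t} holds. By Corollary~\ref{cor:plain}(a), the root of unity $\varepsilon(M_p)^e$ has $p$-power order, and it is $1$ for $p\geq5$. Since $\w_N(-\bar\alpha)=\overline{\w_N(\alpha)}$, Theorem~\ref{th:shimura} yields
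\[
W^{\sigma(t)}=\varepsilon(M_2)^e\,\varepsilon(M_3)^e\;\overline W .
\]

In the first two columns, $a=1$ and $\theta$ is a unit times $B/N$. For odd $N$, in all three columns, $M_2$ has order $2$ modulo $2$ exactly when $B$ is odd. So $\varepsilon(M_2)^e=1$ if and only if $8\mid e(N-1)B/N$.

At $p=3$, the third column has $\theta\equiv0\pmod3$, while the first two require $3\mid e(N-1)B/N$. This settles the case $3\mid N$. If $3\nmid N$ and $3\nmid e(N-1)B$, then $N\equiv2$ and $D\equiv1+AC\pmod3$. Corollary~\ref{cor:plain}(b) then forces $A\equiv C\equiv0\pmod3$, which is the third column. So there is no condition at $3$ when $3\nmid N$.
\end{proof}

\section{Outlook}

Theorem~\ref{th:main} and Corollary~\ref{cor:plain} have no exceptional cases, but the later results leave two questions open. First, when $|\mu|^2$ is irrational, we have not determined $K(W)$ if one of the two orders has at most two classes per genus. Second, we have not classified the real class polynomials for $\Delta\in\{-3,-4\}$, where the quotient $\pi/\pi'$ in the last proof may be another unit, nor in the presence of a multiplier.

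\end{document}
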